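\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\teich}{\mathcal{T}_{g,m}}
\newcommand{\MF}{\mathcal{MF}}

\title[Log-plurisubharmonicity by length and area]
{A length--area proof that extremal length is log-plurisubharmonic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Miyachi's theorem that the extremal length of a
measured foliation is log-plurisubharmonic on Teichm\"uller space, and of
its stronger form that the reciprocal of extremal length is
plurisuperharmonic. The proof combines a length--area inequality with the
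Hodge decomposition on one fixed Riemann surface. It requires no
differentiability of extremal length and no genericity assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Results}
Recall that \emph{log-plurisubharmonicity} of a positive function $U$ means
plurisubharmonicity of $\log U$. We write $\teich$ for the Teichm\"uller
space of surfaces of genus $g$ with $m$ punctures, where $2g-2+m>0$. The
purpose of this paper is to give an elementary proof of the following
theorem of H.~Miyachi \cite[Theorem 1.1]{Miyachi}.

\begin{theorem}[Log-plurisubharmonicity]\label{thm:main}
For every non-zero measured foliation $F$, the function
$X\mapsto\log\ext_X(F)$ is plurisubharmonic on $\teich$.
\end{theorem}

As in \cite{Miyachi}, we obtain it from the stronger assertion that
$1/\ext_X(F)$ is plurisuperharmonic (cf.\ Theorem~\ref{thm:reciprocal}).
Both are proved in \S\ref{subsec:proof}, for all $(g,m)$ at once.

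The idea is as follows. For a simple closed curve, $1/\ext$ is the largest
modulus of an annulus around the curve. Suitable closed $1$-forms give upper
bounds for this modulus on nearby surfaces. To second order, the best such
bound is expressed by the $L^2$-distance from the direction of deformation
to the space of these forms (cf.\ Lemma~\ref{lem:length-area}). Multiplying
the direction by $i$ exchanges its closed and co-closed parts. Hence the
Pythagorean theorem controls the sum of the bounds in the two directions
(cf.\ Lemma~\ref{lem:hodge}), and this sum bounds the Laplacian.

\subsection{Sums of extremal lengths and the Teichm\"uller distance}
Two known consequences follow at once. For $s,t>0$ we have
\[
(s^{-1}+t^{-1})^{-1}=\min_{0\le\theta\le1}\{\theta^2s+(1-\theta)^2t\}.
\]
So if $U_1,U_2$ are positive and continuous with plurisuperharmonic
reciprocals, then $1/(U_1+U_2)$ is plurisuperharmonic too.
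Theorem~\ref{thm:reciprocal} therefore gives the following
(cf.\ \cite[Theorem 5.2]{Miyachi}).

\begin{corollary}[Reciprocals of sums]
Let $F_1,\dots,F_n$ be non-zero measured foliations, $a_1,\dots,a_n>0$ and
$c\ge0$. Then $-1/(c+\sum_k a_k\ext_X(F_k))$ is plurisubharmonic on $\teich$.
\end{corollary}

By Kerckhoff's formula \cite{Kerckhoff}, the continuous function
$d_T(X_0,X)$ is the supremum of
$\frac12\log(\ext_X(\alpha)/\ext_{X_0}(\alpha))$ over simple closed curves
$\alpha$. As observed in \cite{Miyachi}, Theorem~\ref{thm:main} thus yields
a result of S.~Krushkal \cite{Krushkal}.

\begin{corollary}[Teichm\"uller distance]
For each $X_0\in\teich$, the function $d_T(X_0,\cdot)$ is plurisubharmonic.
\end{corollary}

\subsection{Earlier work}
L.~Liu and W.~Su \cite{LiuSu} proved that extremal length is
plurisubharmonic by studying the variation of harmonic maps to
$\mathbb{R}$-trees. Miyachi \cite{Miyachi} proved Theorem~\ref{thm:main} by
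computing the Levi form where the Hubbard--Masur differential is generic.
He uses the hypercohomology description of the tangent spaces to the bundle
of quadratic differentials, period coordinates, the real analyticity of the
Hubbard--Masur section, and the first and second variations of its periods.
For harmonic maps to smooth targets, the plurisubharmonicity of energy is
due to A.~Tromba \cite{Tromba} and D.~Toledo \cite{Toledo}, and the
plurisuperharmonicity of its reciprocal to I.~Kim, X.~Wan and G.~Zhang
\cite{KWZ}. These proofs differentiate a family of extremal objects. We use
the extremal object at a single point and compare it with explicit
competitors, so no question of regularity arises. On the other hand, we do
not reprove the additional results of \cite{Miyachi} in the generic case,
namely the formula for the Levi form and its strict positivity.

Several ingredients are borrowed. The length--area method goes back to
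Gr\"otzsch, Ahlfors and Beurling. Adding the second variations in the
directions $v$ and $iv$ is the scheme of \cite{Tromba,Toledo,LiuSu}. Odd
forms on the double cover are central in \cite{Miyachi}. Test variations
that are cut off near the zeros of a quadratic differential were used by
V.~Markovi\'c, N.~Sagman and P.~Smillie \cite{MSS}, and by Sagman
\cite{Sagman} to bound extremal length from above. Here we need a bound from
below.

\section{Notation}
This section fixes notation and states the classical facts that we use. The
only other input is the Hodge decomposition, recalled in
\S\ref{subsec:hodge}.

\subsection{Teichm\"uller space}\label{subsec:teich}
Let $X_0\in\teich$ be represented by a marked Riemann surface $M$. For a
smooth Beltrami differential $\mu$ on $M$ with $\|\mu\|_\infty<1$, let
$M_\mu$ be the same marked surface with the conformal structure
$|dz+\mu\,d\bar z|$. If $\nu_1,\dots,\nu_d$ is a basis of the harmonic
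Beltrami differentials on $M$, which are smooth and bounded, then
$t\mapsto M_{\sum t_j\nu_j}$ is a holomorphic chart at $X_0$
(cf.\ \cite{AW}, \cite[Chapter 6]{Hubbard}). Hence any holomorphic disk
$\lambda\mapsto X_\lambda$ through $X_0$ is given near $\lambda=0$ by
$X_\lambda=M_{\mu_\lambda}$, where each $\mu_\lambda$ is smooth,
$\lambda\mapsto\mu_\lambda\in L^\infty$ is holomorphic, and
\begin{equation}\label{eq:mu}
\mu_\lambda=\lambda\nu+O(|\lambda|^2)\quad\text{in }L^\infty.
\end{equation}

\subsection{Extremal length}\label{subsec:ext}
The annulus $(\mathbb{R}/\mathbb{Z})\times(0,k)$ has modulus $k$. For a
non-trivial, non-peripheral simple closed curve $\alpha$, extremal length is
defined by
\[
1/\ext_M(\alpha)=\sup\Mod(A),
\]
where $A$ runs over the annuli in $M$ with core homotopic to $\alpha$. We put
$\ext_M(t\alpha)=t^2\ext_M(\alpha)$ for $t>0$. The weighted curves $t\alpha$
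are dense in the space $\MF$ of measured foliations. Extremal length extends
to a continuous function on $\teich\times\MF$, which is positive for $F\ne0$
(cf.\ \cite{Kerckhoff}).

\subsection{Quadratic differentials}\label{subsec:qd}
We need two facts on closed trajectories.

\smallskip
(A) \emph{There is a holomorphic quadratic differential $q$ on $M$, with at
most simple poles at the punctures, such that the complement of finitely
many critical horizontal trajectories and their endpoints is a flat cylinder
$(\mathbb{R}/\mathbb{Z})\times(0,h_0)$ with $q=dz^2$. Its core is homotopic
to $\alpha$, and $h_0=1/\ext_M(\alpha)$.} This is the Jenkins--Strebel
theorem for one curve (cf.\ \cite{Jenkins}, \cite[\S\S20--21]{Strebel}).

\smallskip
(B) \emph{A closed horizontal trajectory $\gamma_0$ of a holomorphic
quadratic differential $\varphi$ on any Riemann surface has the least
$|\varphi|^{1/2}$-length in its free homotopy class}
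(cf.\ \cite[\S17]{Strebel}).

\smallskip
Apply (B) to the affine deformation
$(\re\sqrt\varphi+i\epsilon\im\sqrt\varphi)^2$ of $\varphi$ and let
$\epsilon\to0$. We get
\begin{equation}\label{eq:width}
\int_\gamma|\re\sqrt\varphi|\ \ge\ \int_{\gamma_0}|\re\sqrt\varphi|
\end{equation}
for every smooth closed curve $\gamma$ that is freely homotopic to
$\gamma_0$ and avoids the zeros of $\varphi$.

\section{Test forms on the flat surface}\label{sec:test}
In this section we fix $M$ and $\alpha$, and take $q$ and $h_0$ as in (A).
The zeros of $q$ may have any order.

\subsection{The space of test forms}
Let $M^\circ$ be $M$ minus the zeros of $q$. It is covered by charts
$z=x+iy$ in which $q=dz^2$, with transition maps $z\mapsto\pm z+c$. The
coefficient of a Beltrami differential is the same in all these charts, so
we regard it as a function on $M^\circ$. We regard the space $L^2$ of
complex square-integrable functions on $M^\circ$ as a \emph{real} Hilbert
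space, with
\[
\langle p,p'\rangle=\re\int_M p\,\overline{p'}\,dx\,dy,
\qquad \|1\|^2=h_0.
\]
A function $p$ determines the real $1$-form $\re(p\,dz)$ up to sign. Define
a real linear subspace of $L^2$ by
\[
V=\{p\in C_c^\infty(M^\circ,\mathbb{C})\mid
\re(p\,dz)\text{ is closed and }\langle p,1\rangle=0\}.
\]

\subsection{An upper bound for the modulus}

\begin{lemma}[Length--area estimate]\label{lem:length-area}
Let $p\in V$, let $\mu$ be a smooth Beltrami differential on $M$, and suppose
that $\delta=\|p\|_\infty+\|\mu\|_\infty\le1/2$. Then
\begin{equation}\label{eq:length-area}
\frac1{\ext_{M_\mu}(\alpha)}\le
h_0-2\langle\mu,1\rangle+\|p-2\bar\mu\|^2-2\|\mu\|^2+Ch_0\delta^3,
\end{equation}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $\sigma=\re((1+p)\,dz)$. We first check that
\begin{equation}\label{eq:admissible}
\int_\gamma|\sigma|\ge1
\end{equation}
for every smooth closed curve $\gamma\subset M^\circ$ homotopic to $\alpha$
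in $M$. The form $\sigma+i\,dy$ is closed, and
$\sigma\wedge dy=(1+\re p)\,dx\wedge dy>0$. Its local primitives are
therefore charts on $M^\circ$, and any two differ by a sign and a constant.
Near the zeros of $q$ we have $\sigma+i\,dy=dz$. Hence these charts define a
new complex structure on all of $M$, for which $\varphi=(\sigma+i\,dy)^2$ is
a holomorphic quadratic differential. The circles $y=\text{const}$ of the
cylinder are closed horizontal trajectories of $\varphi$. Since $\sigma$ is
closed, it has the same integral over each of them. Averaging over
$y\in(0,h_0)$ shows that this integral is $\langle1+p,1\rangle/h_0=1$. So
\eqref{eq:admissible} follows from \eqref{eq:width}.

Now let $A\subset M_\mu$ be an annulus with core homotopic to $\alpha$, and
let $w=u+iv\in(\mathbb{R}/\mathbb{Z})\times(0,\Mod(A))$ be a conformal
coordinate on it. Write $\sigma=\re(\phi\,dw)$ locally. All but finitely many
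circles $v=\text{const}$ lie in $M^\circ$, and on these
$\int_0^1|\phi|^2du\ge1$ by \eqref{eq:admissible} and the Cauchy--Schwarz
inequality. Thus $\Mod(A)\le\int_A|\phi|^2du\,dv$.

We have $\phi\,dw=\kappa\,(dz+\mu\,d\bar z)$ for some function $\kappa$.
Taking real parts gives $1+p=\kappa+\bar\mu\bar\kappa$, so that
$(1-|\mu|^2)\kappa=1+p-\bar\mu(1+\bar p)$. Since
$|\phi|^2du\,dv=|\kappa|^2(1-|\mu|^2)\,dx\,dy$, we obtain
\[
\Mod(A)\le\int_M\frac{|1+p-\bar\mu(1+\bar p)|^2}{1-|\mu|^2}\,dx\,dy.
\]
Up to an error $O(\delta^3)$, the integrand equals
\begin{multline*}
1+2\re(p-\mu-\mu p)+|p-\bar\mu|^2+|\mu|^2\\
=1+2\re p-2\re\mu+|p-2\bar\mu|^2-2|\mu|^2.
\end{multline*}
Integrate, use $\langle p,1\rangle=0$, and take the supremum over $A$.
\end{proof}

\subsection{Closed and co-closed parts}\label{subsec:hodge}
On a compact Riemann surface, the space of real square-integrable $1$-forms
is the orthogonal sum
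\begin{equation}\label{eq:hodge}
\mathcal{E}\oplus{*\mathcal{E}}\oplus\mathcal{H},
\end{equation}
where $\mathcal{E}$ is the closure of the smooth exact forms and
$\mathcal{H}$ is the space of harmonic forms (cf.\ \cite[\S II.3]{FK}).

\begin{lemma}[Pythagorean inequality]\label{lem:hodge}
For every $\psi\in L^2$,
\[
\dist(\psi,V)^2+\dist(i\psi,V)^2\le\|\psi\|^2.
\]
\end{lemma}

\begin{proof}
Fill in the punctures of $M$, and let $\pi\colon\tilde M\to\overline M$ be
the branched double cover on which $\sqrt q$ becomes a holomorphic $1$-form
$\omega$. (If $q$ is a square, $\tilde M$ consists of two copies of
$\overline M$.) Call a form \emph{odd} if the covering involution changes
its sign. The map $p\mapsto\re((p\circ\pi)\,\omega)$ identifies $L^2$ with
the odd real square-integrable $1$-forms on $\tilde M$, and multiplies norms
by $\sqrt2$. It sends $1$ to $\re\omega$, and multiplication by $-i$ to the
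operator $*$. It sends $V$ onto the space of smooth closed odd forms that
are orthogonal to $\re\omega$ and vanish near the finite set
$\Sigma=\tilde M\setminus\pi^{-1}(M^\circ)$. We use this identification
from now on.

The involution preserves each summand of \eqref{eq:hodge}. Let
$\mathcal{E}^-$ and $\mathcal{H}^-$ be the odd parts of $\mathcal{E}$ and
$\mathcal{H}$, and put
\[
W=\mathcal{E}^-\oplus\{\xi\in\mathcal{H}^-\mid\xi\perp\re\omega\}.
\]
Among odd forms, $W^\perp=*\mathcal{E}^-\oplus\mathbb{R}\re\omega$.
Therefore
\begin{equation}\label{eq:coisotropic}
iW^\perp=\mathcal{E}^-\oplus\mathbb{R}\im\omega\subset W.
\end{equation}

Next we show that $W$ lies in the closure of $V$. Smooth forms are dense in
$W$, so let $\beta\in W$ be smooth. It is closed. In a coordinate disk
centered at $P\in\Sigma$, write $\beta=df_P$ with $f_P(P)=0$. Let $\chi_P$
be a cut-off function that equals $1$ near $P$, is supported in the disk of
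radius $\epsilon$, and has gradient $O(1/\epsilon)$. Since $f_P=O(\epsilon)$
on that disk, $d(\chi_Pf_P)$ is bounded independently of $\epsilon$, and its
$L^2$-norm is $O(\epsilon)$. The form
\[
\beta-\sum_{P\in\Sigma}d(\chi_Pf_P)
\]
is closed and vanishes near $\Sigma$. It is orthogonal to $\re\omega$,
because exact forms are orthogonal to harmonic ones. Its odd part thus
belongs to $V$, and tends to $\beta$ as $\epsilon\to0$.

Finally, write $\psi=\psi_1+\psi_2$ with $\psi_1\in W$ and
$\psi_2\in W^\perp$. By \eqref{eq:coisotropic}, both $\psi_1$ and $i\psi_2$
lie in $W$, hence in the closure of $V$. So $\dist(\psi,V)\le\|\psi_2\|$ and
$\dist(i\psi,V)\le\|\psi_1\|$, while
$\|\psi_1\|^2+\|\psi_2\|^2=\|\psi\|^2$.
\end{proof}

\section{Plurisubharmonicity}

\subsection{A criterion for superharmonicity}
For a real function $h$ on a plane domain and small $r>0$, put
\[
\Delta_rh(\lambda)=\frac1{r^2}\sum_{\zeta\in\{\pm1,\pm i\}}
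\bigl(h(\lambda+r\zeta)-h(\lambda)\bigr).
\]
If $h$ is of class $C^2$, then $\Delta_rh\to\Delta h$ as $r\to0$. The
following is a variant of the classical criterion of Blaschke and Privalov.

\begin{lemma}[Four-point criterion]\label{lem:four-point}
If $h$ is continuous and $\limsup_{r\to0}\Delta_rh(\lambda)\le0$ at every
point $\lambda$, then $h$ is superharmonic.
\end{lemma}

\begin{proof}
Let $B$ be a closed disk in the domain, and let $b$ be the harmonic extension
of $h|_{\partial B}$ to $B$. For $\epsilon>0$, the function
$k=h-b-\epsilon|\lambda|^2$ satisfies
$\limsup_{r\to0}\Delta_rk\le-4\epsilon$ in the interior of $B$. At an
interior minimum we would have $\Delta_rk\ge0$ for small $r$. So $k$ attains
its minimum on $\partial B$. Letting $\epsilon\to0$ gives $h\ge b$ on $B$.
\end{proof}

\subsection{Reciprocals and logarithms of extremal lengths}\label{subsec:proof}

\begin{theorem}[Plurisuperharmonicity of the reciprocal]\label{thm:reciprocal}
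For every non-zero $F\in\MF$, the function $X\mapsto1/\ext_X(F)$ is
plurisuperharmonic on $\teich$.
\end{theorem}

\begin{proof}
Choose weighted curves $t_n\alpha_n\to F$. By \S\ref{subsec:ext}, the
functions $t_n^{-2}/\ext_X(\alpha_n)$ converge to $1/\ext_X(F)$ locally
uniformly in $X$. Hence it suffices to treat a simple closed curve $\alpha$.

Let $\lambda\mapsto X_\lambda$ be a holomorphic disk in $\teich$, and put
$h(\lambda)=1/\ext_{X_\lambda}(\alpha)$. We verify the hypothesis of
Lemma~\ref{lem:four-point} at an arbitrary point, which we may take to be
$\lambda=0$. Write $X_\lambda=M_{\mu_\lambda}$ as in \eqref{eq:mu}, and use
the notation of \S\ref{sec:test} on $M$. The function
\[
b(\lambda)=h_0-2\langle\mu_\lambda,1\rangle
=h_0-2\re\int_M\mu_\lambda\,dx\,dy
\]
is harmonic, and $b(0)=h(0)$. Put $\psi=2\bar\nu$. Fix $p\in V$ and
$\zeta\in\{\pm1,\pm i\}$. For small $r>0$, Lemma~\ref{lem:length-area}
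applies to $rp$ and $\mu_{r\zeta}$, and by \eqref{eq:mu} it gives
\[
h(r\zeta)\le b(r\zeta)
+r^2\Bigl(\|p-\bar\zeta\psi\|^2-\tfrac12\|\psi\|^2\Bigr)+O(r^3).
\]
The error term depends on $p$, so we first let $r\to0$ and then take the
infimum over $p\in V$:
\[
\limsup_{r\to0}\frac{h(r\zeta)-b(r\zeta)}{r^2}
\le\dist(\bar\zeta\psi,V)^2-\tfrac12\|\psi\|^2.
\]
Add these inequalities for the four values of $\zeta$. Since
$\Delta_rb(0)\to0$ and $V=-V$, Lemma~\ref{lem:hodge} yields
\[
\limsup_{r\to0}\Delta_rh(0)
\le2\bigl(\dist(\psi,V)^2+\dist(i\psi,V)^2-\|\psi\|^2\bigr)\le0.
\]
Thus $h$ is superharmonic by Lemma~\ref{lem:four-point}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\log\ext_X(F)=-\log(1/\ext_X(F))$. The function $-\log$ is convex
and decreasing on $(0,\infty)$. By Jensen's inequality, its composition with
a positive continuous plurisuperharmonic function is plurisubharmonic. Now
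apply Theorem~\ref{thm:reciprocal}.
\end{proof}

\section{Appendix}

\subsection{Example: once-punctured tori}
The estimates above are sharp when $(g,m)=(1,1)$. Let $M$ be the square torus
$\mathbb{C}/(\mathbb{Z}+i\mathbb{Z})$ with one puncture, and let $\alpha$ be
the horizontal curve. Then $q=dz^2$ and $h_0=1$. For constant $\mu$, the
surface $M_\mu$ has period ratio $\tau=i(1-\mu)/(1+\mu)$, so
\[
1/\ext_{M_\mu}(\alpha)=\im\tau=1-2\re\mu+2\re(\mu^2)+O(|\mu|^3).
\]
The closure of $V$ contains the imaginary constants and is orthogonal to the
real ones. Hence $\dist(\psi,V)=|\re\psi|$ for constant $\psi$, and equality
holds in Lemma~\ref{lem:hodge}. The infimum over $V$ of the quadratic terms
in \eqref{eq:length-area} is $4(\re\mu)^2-2|\mu|^2=2\re(\mu^2)$, in agreement
with the expansion above. Since $(\im\tau)^s$ is strictly subharmonic for
$s>1$, the reciprocal in Theorem~\ref{thm:reciprocal} cannot in general be
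replaced by any higher power of it.

\end{document}
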